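\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\renewcommand{\epsilon}{\varepsilon}
\newtheorem{satz}{Theorem}[section]
\newtheorem{lem}[satz]{Lemma}
\newtheorem{prop}[satz]{Proposition}
\newtheorem{assumption}[satz]{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[satz]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\PG}{\mathbb{P}_G}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Laws of the iterated logarithm for the maximum of the periodogram}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how far the maximum of the periodogram moves away from $\log T$ when the sample size $T$ increases along one realization of a time series. Let $M_T$ be the maximum of the standardized periodogram over the Fourier frequencies and $M_T^*$ its maximum over all frequencies. For linear processes whose innovations have a moment of order larger than two, we show that either maximum exceeds a nondecreasing sequence $u_T$ infinitely often if and only if $\sum_T u_T^{3/2}e^{-u_T}$ diverges. The lower envelopes differ: almost surely $\liminf\,(M_T-\log(T/2)+\log\log T)=0$, whereas the lower envelope of $M_T^*$ is $\log T+\frac12\log\log T-\log\log\log T+O(1)$. The proofs treat the periodograms of all initial segments, each on its own Fourier grid, as one random field. As applications we obtain the exact boundary for the repeated use of Fisher's test, the sharp constants in Hal\'asz's error term for random polynomials, and the almost sure fluctuations of the norm of a random circulant matrix.
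\end{abstract}

AMS subject classification: 62M15, 60F15, 60G70, 42A05

Keywords and phrases: periodogram, Fisher's test, integral test, law of the iterated logarithm, random trigonometric polynomials, circulant matrices

\section{Introduction}

The largest value of the periodogram is the classical tool for detecting a hidden periodicity [see \cite{fisher}], and its distribution for a large but fixed sample size $T$ is well understood. Write $M_T$ for the maximum of the standardized periodogram over the Fourier frequencies and $M_T^*$ for the maximum over all frequencies. Then $M_T-\log(T/2)$ has a Gumbel limit, as shown by \cite{davismikosch} for linear processes and by \cite{linliu} for a class of nonlinear ones. For $M_T^*$ the centering contains the additional term $\frac12\log\log T$ [see \cite{tw84} for the Gaussian case]. In many applications, however, data keep arriving and the periodogram is inspected again and again. Its maximum must then be controlled for all $T$ simultaneously, which a weak limit theorem does not do [cf. \cite{kuttashao} for recent work on this issue for real valued parameters].

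The almost sure behaviour has been studied in harmonic analysis as well as in statistics. \cite{salemzygmund} proved that $M_T^*$ has the exact order $\log T$ for random signs. \cite{halasz} identified the constant and showed that $M_T^*=\log T+O(\log\log T)$, with upper and lower bounds for the error whose constants were not shown to be sharp. The first order law $M_T^*/\log T\to1$ was established for linear processes by \cite{ach}. For stationary Gaussian series, \cite{tw90} enclosed $M_T^*-\log T$ between a negative multiple of $\log\log T$ and $(\log T)^\delta$, for any $\delta>0$. A law of the iterated logarithm is available for the periodogram at a single frequency [see \cite{cmp}], and the analogous problem for the largest eigenvalue of nested Wigner matrices has been solved by \cite{paquette} and \cite{bao}. For the maximum of the periodogram we are not aware of any result which identifies the second order term, even for Gaussian white noise.

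The first aim of this paper is to find that term. We prove that, with probability one,
\begin{equation}\label{summary}
\begin{aligned}
\limsup_{T\to\infty}\frac{M_T-\log T}{\log\log T}&=\frac52,&\qquad \liminf_{T\to\infty}\frac{M_T-\log T}{\log\log T}&=-1,\\
\limsup_{T\to\infty}\frac{M_T^*-\log T}{\log\log T}&=\frac52,&\qquad \liminf_{T\to\infty}\frac{M_T^*-\log T}{\log\log T}&=\frac12 .
\end{aligned}
\end{equation}
The upper limits follow from an exact integral test, and the lower limits from expansions with errors $o(1)$ and $O(1)$, respectively. The second aim is to obtain these results without Gaussianity. We only need a moment of order larger than two, which is the moment condition under which \cite{davismikosch} derived the Gumbel law.

Our starting point is an idea of \cite{pp}. In order to test for stationarity without a window length, these authors compute the ordinary periodogram of every initial segment of the data, evaluate it at the Fourier frequencies of that segment, and study the result as one process indexed by time and frequency. [Integrated periodograms of initial segments appear earlier in \cite{picard} and \cite{km}.] Their main technical obstacle is that segments of different length carry Fourier grids to different bases. Since they sum over the frequencies, the bases leave no trace in their limit. We work with the same field, but take maxima instead of sums, and then the change of base determines the answer. Neighbouring bases sample almost the same function on very different grids. Some of these grids hit its highest peak, so that $M_T$ and $M_T^*$ have the same upper envelope. Others miss all high peaks at once, so that $M_T$ falls as low as it would if a new sample were drawn for every $T$.

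Section 2 introduces the model and the field just described. Section 3 states the results, and Section 4 applies them to Fisher's test, random polynomials and circulant matrices. All proofs of the main results are collected in the appendix, Section 5.

\section{The set up}

We observe $X_1,X_2,\ldots$ from a real valued process of the following type.

\begin{assumption}\label{ass}
We have $X_t=\sum_{l=0}^\infty\psi_lZ_{t-l}$, where
\begin{itemize}
\item[i)] the $Z_t$, $t\in\Z$, are independent and identically distributed with $\E Z_t=0$, $\E Z_t^2=1$ and $\E|Z_t|^\nu<\infty$ for some $\nu>2$;
\item[ii)] $\sum_l l|\psi_l|<\infty$, and the spectral density $f(\lambda)=\frac1{2\pi}|\sum_l\psi_le^{-i\lambda l}|^2$ has no zeros.
\end{itemize}
\end{assumption}

The periodogram of the first $n$ observations and the Fourier frequencies to the base $n$ are
\[
I_n(\lambda):=\frac1{2\pi n}\Big|\sum_{t=1}^nX_te^{-i\lambda t}\Big|^2,\qquad \lambda_{k,n}:=\frac{2\pi k}n ,
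\]
and for $T\ge3$ we put
\begin{equation}\label{defM}
M_T:=\max_{1\le k<T/2}\frac{I_T(\lambda_{k,T})}{f(\lambda_{k,T})},\qquad M_T^*:=\max_{\lambda\in[0,\pi]}\frac{I_T(\lambda)}{f(\lambda)} .
\end{equation}
The path of $M_n$ for $T\le n\le 2T$ is a functional of the field $\{I_{\lfloor vT\rfloor}(\lambda_{k,\lfloor vT\rfloor})\}_{v,k}$ of \cite{pp}. This field has two time scales. The function $I_n(\cdot)$ changes slowly: its peaks keep their height until $n$ has grown by about $n/\log n$. The grid changes at every step, because $\lambda_{k,n}-\lambda_{k,n+1}=2\pi k/(n(n+1))$ is comparable to the spacing $2\pi/n$ for most $k$. To describe the envelopes of \eqref{defM} we therefore have to
\begin{itemize}
\item[(1)] estimate the probability that a high peak occurs at some time and frequency,
\item[(2)] decide whether the grids to nearby bases can hit a given peak, and whether they can avoid all peaks,
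\item[(3)] show that the answers do not depend on the distribution of the innovations.
\end{itemize}

\section{Almost sure behaviour of the maximum}

\subsection{The upper envelope}

Our first result characterizes the boundaries which are crossed infinitely often (i.o.).

\begin{satz}\label{upper}
Suppose that Assumption \ref{ass} holds, and let $u_T\ge2$ be a nondecreasing sequence. Then
\[
\PP(M_T>u_T\text{ i.o.})=\PP(M_T^*>u_T\text{ i.o.})=
\begin{cases}0&\text{if }\ \sum_Tu_T^{3/2}e^{-u_T}<\infty,\\[2pt] 1&\text{if }\ \sum_Tu_T^{3/2}e^{-u_T}=\infty.\end{cases}
\]
\end{satz}

For example, the boundary
\begin{equation}\label{boundary}
u_T=\log T+\tfrac52\log\log T+a\log\log\log T
\end{equation}
is crossed infinitely often if and only if $a\le1$. This gives the upper limits in \eqref{summary}. The exponent $3/2$ has a simple meaning. For $n$ between $T$ and $2T$, a peak of height $u$ has a width of order $1/(T\sqrt u)$ and a duration of order $T/u$. There are thus about $Tu^{3/2}$ opportunities for such a peak, each of probability about $e^{-u}$. A single Fourier grid sees only a fraction $u^{-1/2}$ of the peaks, but the grids which occur during the lifetime of a peak see almost all of them.

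\subsection{The lower envelope}

From below, the two maxima behave differently.

\begin{satz}\label{lower}
Suppose that Assumption \ref{ass} holds. Then we have:
\begin{itemize}
\item[a)] With probability one,
\[
\liminf_{T\to\infty}\big(M_T-\log(T/2)+\log\log T\big)=0 .
\]
\item[b)] There is an absolute constant $C$ such that, with probability one,
\[
-C\le\liminf_{T\to\infty}\big(M_T^*-\log T-\tfrac12\log\log T+\log\log\log T\big)\le C .
\]
\end{itemize}
\end{satz}

\begin{rem}
Suppose that an independent sample of Gaussian white noise is drawn for every $T$. The $M_T$ are then independent maxima of $\lfloor(T-1)/2\rfloor$ standard exponential variables, and the Borel--Cantelli lemmas give $\limsup M_T/\log T=2$ together with exactly the lower limit of part a). Along one realization, the dependence between the bases thus halves the upper envelope, but does not change the lower one even in its constant term.
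\end{rem}

\begin{rem}
The bounded term in part b) is not identified here. It does not affect \eqref{summary} or the constants in Section 4.
\end{rem}

\section{Several applications}

\paragraph{Repeated use of Fisher's test:}
Let $X_t=\sigma Z_t$ with unknown $\sigma>0$, let $q=\lfloor(T-1)/2\rfloor$, and let
\[
F_T:=\frac{\max_{1\le k\le q}I_T(\lambda_{k,T})}{q^{-1}\sum_{k=1}^qI_T(\lambda_{k,T})}
\]
be Fisher's statistic. Parseval's identity, the bound $M_T^*=O(\log T)$ and the Marcinkiewicz--Zygmund strong law show that the denominator equals $\frac{\sigma^2}{2\pi}(1+O(T^{-c}))$ almost surely, for some $c>0$. Hence $F_T-M_T\to0$, and Theorems \ref{upper} and \ref{lower} a) hold for $F_T$. The rule which reports a periodicity whenever $F_T>u_T$ therefore produces only finitely many false alarms precisely if $\sum_Tu_T^{3/2}e^{-u_T}<\infty$. In that case the probability of any false alarm after time $T_0$ tends to zero as $T_0\to\infty$. By \eqref{boundary}, the price of permanent monitoring is $(\frac52+o(1))\log\log T$ on top of the usual critical value.

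\paragraph{Random polynomials:}
Let $P_T(z)=\sum_{t=1}^TZ_tz^t$, for instance with independent random signs. Since $\max_{|z|=1}|P_T(z)|^2=TM_T^*$, we obtain from \eqref{summary} that
\[
\frac{\max_{|z|=1}|P_T(z)|-\sqrt{T\log T}}{\sqrt{T/\log T}\,\log\log T}
\]
has almost surely the lower limit $1/4$ and the upper limit $5/4$. The order of the error term of \cite{halasz} is therefore exact, and the error is eventually positive.

\paragraph{Circulant matrices:}
Let $C_T$ be the circulant matrix with first row $(Z_1,\ldots,Z_T)$. Its singular values are $|P_T(e^{i\lambda_{k,T}})|$, $0\le k<T$. Those with $k\in\{0,T/2\}$ are $O(\sqrt{T\log\log T})$ by the classical law of the iterated logarithm. Thus the operator norm satisfies $\|C_T\|^2=TM_T$ for all large $T$, and Theorems \ref{upper} and \ref{lower} a) describe its envelopes. This is the circulant counterpart of the law of \cite{paquette}.

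\section{Appendix}

We may assume $\nu\le3$. We write $e(x)=e^{2\pi ix}$, $\|x\|$ for the distance from $x$ to $\Z$, and
\[
S_n(x):=\sum_{t=1}^nZ_te(tx),\qquad J_n(x):=|S_n(x)|^2/n .
\]
The symbol $\PG$ denotes probability when the $Z_t$ are standard normal. Positive constants $c,C$ may change from one occurrence to the next. In statements about $\PG$ they are absolute unless a dependence is indicated.

We first remove the linear filter. With $R_T:=\sum_l|\psi_l|\sum_{t=T-l+1}^T|Z_t|$ we have
\[
\sup_x\Big|\sum_{t=1}^TX_te(tx)-S_T(x)\sum_l\psi_le(lx)\Big|\le R_0+R_T .
\]
The sequence $R_T$ is stationary with $\E R_T^\nu<\infty$, so $R_T=o(T^{1/\nu})$ almost surely. Hence $\sqrt{I_T(2\pi x)/f(2\pi x)}-\sqrt{J_T(x)}=o(T^{1/\nu-1/2})$ uniformly in $x$. Theorem \ref{upper} for white noise implies $\max_xJ_T(x)=O(\log T)$, so the maxima \eqref{defM} for $X$ and for $Z$ differ by $o(1)$. Adding a constant to $u_T$ does not affect the convergence of the series in Theorem \ref{upper}. It therefore suffices to treat $X_t=Z_t$, and from now on
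\[
M_n=\max_{1\le k<n/2}J_n(k/n),\qquad M_n^*=\max_xJ_n(x).
\]

\subsection{Auxiliary results}

If $J_n$ attains its maximum at $x_0$, Bernstein's inequality $|J_n''|\le(2\pi n)^2M_n^*$ gives
\begin{equation}\label{bernstein}
J_n(x)\ge M_n^*\big(1-2\pi^2n^2\|x-x_0\|^2\big).
\end{equation}
Under $\PG$, the variable $J_n(x)$ is distributed as $\frac{1+d}2g_1^2+\frac{1-d}2g_2^2$, where $g_1,g_2$ are independent standard normal and $d=|n^{-1}\sum_{t\le n}e(2tx)|\le\min\{1,1/(2n\|2x\|)\}$. Consequently
\begin{equation}\label{tail}
\PG(J_n(x)>u)\le e^{-u/(1+d)}\le
\begin{cases}2e^{-u}&\text{if }\|2x\|\ge u/n,\\ e^{-u/2}&\text{for all }x.\end{cases}
\end{equation}

\begin{lem}\label{gauss}
Let $h(n,u):=n\sqrt u\,e^{-u}+u^{3/2}e^{-u/2}$. If $u$ and $N$ exceed an absolute constant, then
\begin{itemize}
\item[(i)] $\PG(M_n^*>u)\le Ch(n,u)$ and $\PG(M_n^*\le u)\ge\exp(-Ch(n,u))$ for all $n$,
\item[(ii)] $\PG(\max_{N\le n\le2N}M_n^*>u)\le Cu\,h(N,u)$ for $u\le N$,
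\item[(iii)] $\PG\big(\max_{a\le A}\|S_{n+a}-S_n\|_\infty>\sqrt{6A\log N}\big)\le N^{-2}$ for $n\ge0$ and $1\le A\le N$.
\end{itemize}
\end{lem}

\begin{proof}
Take $\lceil n\sqrt u\rceil$ equally spaced points of $\mathbb R/\Z$. If $M_n^*>u$, then $J_n(x)>u-5$ at one of them by \eqref{bernstein}. At most $Cu^{3/2}$ points satisfy $\|2x\|<u/n$. By \eqref{tail}, the probabilities of the events $\{J_n(x)>u-5\}$ are therefore at most $1/2$ and add up to at most $Ch(n,u)$. This gives the first bound in (i). The complementary events are symmetric convex sets. By the Gaussian correlation inequality of \cite{royen}, the probability of their intersection is at least the product of their probabilities, which gives the second bound.

L\'evy's inequality for sums of independent symmetric random vectors [Proposition 2.3 in \cite{lt}] states that
\[
\PG\big(\max_{n\le n_1}\|S_n\|_\infty>y\big)\le2\,\PG(\|S_{n_1}\|_\infty>y).
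\]
Together with (i) this yields (iii). For (ii), cover $[N,2N]$ by $O(u)$ ranges $[n_0,n_1]$ with $n_1\le n_0(1+2/u)$. If $M_n^*>u$ for some $n$ in such a range, then $\|S_n\|_\infty^2>(u-2)n_1$. This has probability at most $2\PG(M_{n_1}^*>u-2)\le Ch(N,u)$.
\end{proof}

The next lemma shows that suitably separated points of the field behave like independent ones. It combines a local second moment bound with the normal comparison lemma, as is customary for Gaussian extremes.

\begin{lem}\label{decouple}
Let $N$ be large and let $\mathcal M$ be a set of integers $m$ with $N\le2^m\le N^{1.01}/2$. For $m\in\mathcal M$ let $\log N\le w_m\le3\log N$, and let $A_m$ be a set of pairs $(n,x)$ with $2^m\le n\le2^{m+1}$ and $\frac18\le x\le\frac38$, any two of which satisfy
\begin{equation}\label{sep}
m2^{-m}|n-n'|+\sqrt m\,2^m|x-x'|\ge1 .
\end{equation}
Then
\[
\PG\big(J_n(x)\le w_m\text{ for all }m\in\mathcal M,\ (n,x)\in A_m\big)\le\exp\Big(-c\sum_{m\in\mathcal M}\#A_m\,e^{-w_m}\Big)+N^{-1/20}.
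\]
\end{lem}

\begin{proof}
At the cost of a factor $6$ in the sum, we keep only the pairs for which $m$ lies in one residue class modulo $3$ and $\lfloor2^mx\rfloor$ lies in one residue class modulo $2$. Pairs with the same values of $m$ and $\lfloor2^mx\rfloor$ form a \emph{cluster}.

For each pair $(n,x)\in A_m$ and each of $\lceil\sqrt m\rceil$ equally spaced phases $\phi\in[0,1)$, let $\xi_{n,x,\phi}$ be $\mathrm{Re}(e(\phi)S_n(x))$ divided by its standard deviation. The variance is $n/2+O(1)$, so that $\xi_{n,x,\phi}>a_m:=\sqrt{2w_m+2}$ implies $J_n(x)>w_m$. Because $\|x+x'\|\ge1/4$, two of these variables with $n\le n'$ have correlation
\begin{equation}\label{corr}
r=\mathrm{Re}\big(e(\phi-\phi')\rho\big)+O(1/N),\qquad \rho=\frac1{\sqrt{nn'}}\sum_{t=1}^ne(t(x-x')),
\end{equation}
and
\begin{equation}\label{rho}
|\rho|=\sqrt{\frac n{n'}}\,\frac{|\sin\pi n(x-x')|}{n|\sin\pi(x-x')|}\le\sqrt{\frac n{n'}}\,\min\Big\{1,\frac1{2n|x-x'|}\Big\}.
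\end{equation}

\textit{One cluster.} Here $n|x-x'|\le2$, so the identity in \eqref{rho} gives $1-|\rho|\ge c(2^{-m}|n-n'|+4^m|x-x'|^2)$. Since $1-|\rho|\cos\theta\ge\max\{1-|\rho|,(1-\cos\theta)/2\}$, it follows that
\[
a_m^2(1-r)\ge c\big(m2^{-m}|n-n'|+m4^m|x-x'|^2+m\|\phi-\phi'-\phi_0\|^2\big)-1,
\]
where $\phi_0$ depends only on the two pairs. By \eqref{sep}, the sum of $\exp(-a_m^2(1-r)/4)$ over the second variable is thus bounded by $C$.

Let $\bar\Phi$ be the standard normal tail. As $\bar\Phi(a)e^{a^2/2}$ is decreasing,
\[
\PG(\xi>a,\xi'>a)\le\bar\Phi\big(a\sqrt{2/(1+r)}\big)\le\bar\Phi(a)e^{-a^2(1-r)/4}.
\]
The number $W$ of variables of the cluster which exceed $a_m$ therefore satisfies $\E W^2\le C\E W$. If the cluster has $s$ pairs, we get
\begin{equation}\label{cluster}
\PG(W>0)\ge c\,\E W\ge cs\sqrt m\,\bar\Phi(a_m)\ge cse^{-w_m}.
\end{equation}

\textit{Different clusters.} Here \eqref{rho} gives $|\rho|\le1/2$, so that $|r|\le0.51$. By the normal comparison lemma [Theorem 4.2.1 in \cite{llr}], making the clusters independent changes the probability that no variable exceeds its level by at most
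\[
C\sum|r|\exp\Big(-\frac{a_m^2+a_{m'}^2}{2(1+|r|)}\Big)\le C\sum|r|\,N^{-2/(1+|r|)},
\]
where the sum runs over all couples of variables from different clusters. By \eqref{sep} there are at most $N^{1.02}$ variables, and at most $N^{1.14}$ couples with $|x-x'|\le N^{-0.9}$. These couples contribute $O(N^{1.14-2/1.51})$. All other couples have $|r|\le CN^{-0.1}$ and contribute $O(N^{2.04-0.1-2})$. The total is below $N^{-1/20}$ for large $N$. For independent clusters the assertion follows from \eqref{cluster}.
\end{proof}

To pass to general innovations we use Lindeberg's method with smoothed maxima, following \cite{chatterjee} and \cite{cck}. We need it for a minimum of maxima.

\begin{lem}\label{inv}
Let $\kappa:=(\nu-2)/5$ and let $N$ be large. Let $B_1,\ldots,B_R$ be nonempty sets of triples $(n,x,b)$ with $N\le n\le N^{1+\kappa}$, $0\le b\le N$ and $\sum_r\#B_r\le N^5$. Put
\[
\Psi:=\min_{r\le R}\ \max_{(n,x,b)\in B_r}\big(\sqrt{J_n(x)}-b\big).
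\]
Then $\PP(\Psi\le0)\le\PG(\Psi\le1/\log N)+N^{-\kappa}$, and the same holds with $\PP$ and $\PG$ interchanged.
\end{lem}

\begin{proof}
Let $\delta:=1/(4\log N)$. Replace each $|S_n(x)|$ by $\max_{j\le N}\mathrm{Re}(e(j/N)S_n(x))$ and call the result $\Psi'$. This changes the modulus by a factor between $\cos(\pi/N)$ and $1$. Hence $\Psi'\le\Psi$, and $\Psi'\le3\delta$ implies $\Psi\le4\delta$.

Now $\Psi'=\min_r\max_{\alpha\in B_r'}y_\alpha$ for at most $N^6$ affine functions $y_\alpha$ of the $Z_t$, $t\le N^{1+\kappa}$, whose linear coefficients are bounded by $N^{-1/2}$. With $\beta:=24\log^2N$, the function
\[
\Psi_\beta:=-\frac1\beta\log\sum_r\Big(\sum_{\alpha\in B_r'}e^{\beta y_\alpha}\Big)^{-1}
\]
satisfies $|\Psi_\beta-\Psi'|\le\delta$. Its $k$-th derivative with respect to a single $Z_t$ is bounded by $C\beta^{k-1}N^{-k/2}$ for $k=1,2,3$.

Choose a smooth $\chi$ with $1_{(-\infty,\delta]}\le\chi\le1_{(-\infty,2\delta]}$ and $|\chi^{(k)}|\le C\delta^{-k}$. The $k$-th derivative of $\chi(\Psi_\beta)$ is then bounded by $C\gamma^k$, where $\gamma:=\beta N^{-1/2}$. The remainder of its second order Taylor expansion in $Z_t$ around zero is at most $C\min\{|\gamma Z_t|^2,|\gamma Z_t|^3\}\le C|\gamma Z_t|^\nu$. Replacing the $Z_t$ one at a time by standard normal variables therefore changes $\E\chi(\Psi_\beta)$ by $O(N^{1+\kappa}\gamma^\nu)=o(N^{-\kappa})$. Since $1\{\Psi\le0\}\le\chi(\Psi_\beta)\le1\{\Psi\le4\delta\}$, both assertions follow.
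\end{proof}

We will apply the lemma with $b=\sqrt u$ and $u=O(\log N)$, so that a shift of $b$ by $O(1/\log N)$ changes the level $u$ by $o(1)$. Taking complements gives the corresponding bounds for $\PP(\Psi>0)$. The lemma also applies to $M_n^*$ for $N\le n\le2N$, because by \eqref{bernstein} this maximum is attained on $N^{-2}\Z$ up to a factor $1+O(N^{-2})$. In particular, Lemma \ref{gauss} (i) yields, for large $N$,
\begin{equation}\label{crude}
\PP(M_N^*>3\log N)\le2N^{-\kappa}.
\end{equation}

\begin{lem}\label{bc}
Let $N_i:=2^{i^2}$. Let $\Psi_i$ be a function of the array $(\sqrt{J_n(x)})_{N_i\le n\le N_{i+1},\,x}$ which is $1$-Lipschitz for the supremum norm. If $\sum_i\PP(\Psi_i\le0)=\infty$, then almost surely $\Psi_i\le1/\log N_i$ for infinitely many $i$.
\end{lem}

\begin{proof}
Let $\tilde\Psi_i$ be $\Psi_i$ computed with $Z_1,\ldots,Z_{N_{i-1}}$ replaced by zero. By \eqref{crude},
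\[
|\Psi_i-\tilde\Psi_i|\le\big(M^*_{N_{i-1}}N_{i-1}/N_i\big)^{1/2}\le\epsilon_i:=Ci2^{-i}
\]
outside events with summable probabilities. Hence $\sum_i\PP(\tilde\Psi_i\le\epsilon_i)=\infty$. The $\tilde\Psi_i$ are independent along the even and along the odd indices, and the series diverges along one of these. As $2\epsilon_i\le1/\log N_i$ for large $i$, the Borel--Cantelli lemmas give the claim.
\end{proof}

\subsection{Proof of Theorem \ref{upper}}

Since $M_T\le M_T^*$, we treat $M_T^*$ in the convergent case and $M_T$ in the divergent case. The terms of the series are nonincreasing, so it converges if and only if $\sum_m2^mu_{2^m}^{3/2}e^{-u_{2^m}}$ does.

\medskip\noindent
\textbf{The convergent case:} Replacing $u_T$ by $\min\{u_T,2\log T\}$ preserves convergence. Moreover $Tu_T^{3/2}e^{-u_T}\to0$, so we may assume $\log T\le u_T\le2\log T$. For $N=2^m$, Lemmas \ref{inv} and \ref{gauss} (ii) give
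\begin{align*}
\PP\big(\max_{N\le n\le2N}M_n^*>u_N\big)&\le\PG\big(\max_{N\le n\le2N}M_n^*>u_N-1\big)+N^{-\kappa}\\
&\le CNu_N^{3/2}e^{-u_N}+CN^{-1/3}+N^{-\kappa}.
\end{align*}
This is summable in $m$. Since $u_n\ge u_N$ for $n\ge N$, the assertion follows.

\medskip\noindent
\textbf{The divergent case:} We first construct, for large $m$, a set $A_m$ as in Lemma \ref{decouple} which consists of pairs of the form $(n,k/n)$ and satisfies
\begin{equation}\label{card}
\#A_m\ge c\,2^mm^{3/2}.
\end{equation}
Take the times $n_l=2^m+l\lceil2^{m+2}/m\rceil$, $l\ge0$, with $n_l+m^2\le2^{m+1}$, and the frequencies $x\in[\frac17,\frac13]$ which are multiples of $2^{2-m}/\sqrt m$. By Dirichlet's theorem, each $x$ has a reduced fraction $b/q$ with $q\le m^2$ and $|x-b/q|\le1/(qm^2)$. The numbers for which $q\le m$ is possible lie in $O(m^2)$ intervals of total length at most $2/m$. They make up a fraction $o(1)$ of our frequencies, and we discard them.

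For the remaining $x$ we have $q>m$. The numbers $ax$, $0\le a<q$, lie modulo one within $m^{-2}$ of the $q$ different multiples of $1/q$. For each $l$ we can thus find $a<m^2$ with $\|(n_l+a)x\|\le1/m$. So there is a Fourier frequency $k/n$ to the base $n=n_l+a$ with $|x-k/n|\le2^{-m}/m$. Let $A_m$ contain one such pair $(n,k/n)$ for every $l$ and $x$. These perturbations are small compared with the original spacings, so \eqref{sep} and \eqref{card} hold.

Now put $w_m:=\max\{u_{2^{m+1}},m\log2\}+1$ and $\mathcal M:=\{m:w_m\le2m\log2\}$. We claim that
\begin{equation}\label{div}
\sum_{m\in\mathcal M}2^mm^{3/2}e^{-w_m}=\infty .
\end{equation}
This is clear if $u_{2^{m+1}}\le m\log2$ infinitely often. Otherwise $\sum_m2^mw_m^{3/2}e^{-w_m}$ diverges, while its terms with $m\notin\mathcal M$ are summable, and \eqref{div} follows again.

Let $\mathcal M_i:=\mathcal M\cap[i^2,(i+1)^2)$ and let $s_i$ be the part of the sum \eqref{div} over $\mathcal M_i$. For nonempty $\mathcal M_i$ put
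\[
\Psi_i:=\max_{m\in\mathcal M_i}\ \max_{(n,x)\in A_m}\big(\sqrt{J_n(x)}-\sqrt{w_m}\big).
\]
For large $i$, Lemmas \ref{decouple} and \ref{inv} apply with $N=N_i$ and give
\[
\PP(\Psi_i>-1/\log N_i)\ge1-e^{-cs_i}-N_i^{-1/20}-N_i^{-\kappa}.
\]
The sum of these probabilities diverges because $\sum_is_i=\infty$. Lemma \ref{bc}, applied to $-\Psi_i-1/\log N_i$, shows that almost surely $\Psi_i\ge-2/\log N_i$ infinitely often. For such $i$ there are $m\in\mathcal M_i$ and $n\in[2^m,2^{m+1}]$ with $M_n\ge w_m-o(1)>u_n$. \hfill$\Box$

\subsection{Proof of Theorem \ref{lower}}

The main step is the following proposition, which says that one of the bases near $N$ avoids all peaks of $J_N$. The level is so low that a given base does this only with probability about $N^{-1+\epsilon}$. We therefore condition on the shapes of the peaks and use only the randomness of their positions. The last step of the argument resembles the lonely runner problem with random speeds [cf. \cite{czerwinski}].

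\begin{prop}\label{gaps}
Fix $0<\epsilon<1$. Let $N$ be a power of two, let $L:=\log N$, and define $u$ by $\frac N2e^{-u}=(1-\epsilon)L$. Then, for large $N$,
\[
\PG\Big(\min_{N\le n\le2N}\sqrt{M_n}\le\sqrt u+C/L\Big)\ge\epsilon/4 .
\]
\end{prop}

\begin{proof}
Put $\eta:=1/\lceil L^2\rceil$, $\ell:=\lceil L^3\rceil$ and $H:=\lfloor N/L^{12}\rfloor$, and let $B$ be the power of two in $[L^7,2L^7)$.

\medskip\noindent
\textit{Step 1: Independent frequency blocks.} Let $V(y):=S_N(y/N)/\sqrt N$ and $s(y):=N^{-1}\sum_{t=1}^Ne(ty/N)$. Fourier inversion to the base $N$ gives
\begin{equation}\label{interp}
V(y)=\sum_{k\bmod N}V(k)s(y-k),\qquad \sum_{k\bmod N}s(y-k)\overline{s(y'-k)}=s(y-y'),
\end{equation}
and $|s(y)|\le1/(2|y|)$ for $|y|\le N/2$. The $V(k)$, $k\bmod N$, are orthonormal, and those with $0<k<N/2$ are independent standard circular complex normal variables.

The points of $\eta\Z\cap[0,N/2]$ will be called \emph{nodes}. A node is \emph{inner} if it has the form $jB+y$ with $0\le j<N/(2B)$ and $\ell\le y\le B-\ell$. For an inner node put
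\[
Y_j(y):=\sum_{0<k<B}V(jB+k)s(y-k).
\]
The processes $Y_j$ are independent, identically distributed and circular Gaussian. By \eqref{interp} we have $\E|Y_j(y)|^2\le1$ and $\E|V(jB+y)-Y_j(y)|^2\le1/\ell$.

With probability $1-o(1)$ the following four statements hold:
\begin{itemize}
\item[(1)] $\|S_{N+a}-S_N\|_\infty\le\sqrt N/L$ for all $0\le a\le2H$.
\item[(2)] $|V(y)-V(y')|\le C/L$ whenever $|y-y'|\le\eta$.
\item[(3)] $|V(jB+y)-Y_j(y)|\le2/L$ at all inner nodes.
\item[(4)] $|V(y)|^2\le u$ at all other nodes.
\end{itemize}
Indeed, (1) and (2) follow from Lemma \ref{gauss} (iii) and Bernstein's inequality $\|V'\|_\infty\le2\pi\|V\|_\infty$. Statement (3) fails at a given node with probability at most $N^{-2}$. As to (4), there are $O(N/L^2)$ nodes which are not inner, and $O(L^3)$ of them lie within $u/2$ of $0$ or $N/2$. By \eqref{tail}, (4) thus fails with probability $O(NL^{-2}e^{-u}+L^3e^{-u/2})=o(1)$.

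Let $F_j:=\{y\in\eta\Z\cap[\ell,B-\ell]:|Y_j(y)|^2>u\}$. Call a base $n\in[N,N+2H]$ \emph{free} if, for every $1\le k<n/2$, the node nearest to $kN/n$ lies outside $\bigcup_j(jB+F_j)$ [ties are broken arbitrarily]. If (1)--(4) hold and $n$ is free, then $\sqrt{M_n}\le\sqrt u+C/L$. It remains to prove that a free base exists with probability at least $\epsilon/3-o(1)$.

\medskip\noindent
\textit{Step 2: The shapes of the peaks.} By \eqref{interp}, the covariance matrix of $(Y_j(y),Y_j(y'))$ has norm at most $1+|s(y-y')|$. For $\epsilon/10\le|y-y'|\le B$ this is at most $2-c_\epsilon$ with some $c_\epsilon>0$. Hence
\[
\PG(y,y'\in F_j)\le\PG\big(|Y_j(y)|^2+|Y_j(y')|^2>2u\big)\le(1+2u)e^{-2u/(2-c_\epsilon)}\le N^{-1-c_\epsilon/3}.
\]
A union bound shows that, with probability $1-o(1)$, every $F_j$ has diameter at most $\epsilon/10$.

Define subsets of $\mathbb R/\Z$ by
\[
E_j:=-F_j+\Big[-\frac\eta2-\frac\eta L,\ \frac\eta2+\frac\eta L\Big]\pmod1,
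\]
and write $|E_j|$ for their Lebesgue measure. Since $\PG(y\in F_j)\le e^{-u}$, we have
\[
\E\sum_j|E_j|\le\Big(1+\frac2L\Big)\frac N2e^{-u}=\Big(1+\frac2L\Big)(1-\epsilon)L .
\]
By Markov's inequality, with probability at least $\epsilon/3$ we therefore have both the bound on the diameters and $\sum_j|E_j|\le(1-\epsilon/2)L$. In that case we call the configuration $(F_j)$ \emph{regular}. This property does not depend on the order of the $F_j$.

In a regular configuration $\eta\,\#F_j\le|E_j|\le\epsilon/8$. It follows that $\sum_j\#F_j\le2L^3$ and
\begin{equation}\label{Q}
Q:=\prod_j(1-|E_j|)\ge\exp\Big(-\frac{1-\epsilon/2}{1-\epsilon/8}\,L\Big)\ge N^{-1+\epsilon/4}.
\end{equation}

\medskip\noindent
\textit{Step 3: The positions of the peaks.} We only consider bases $n=N+2p$, where $p$ belongs to the set $\mathcal P$ of primes in $[H/2,H]$. The cells $\Delta_j:=[2jB/N,2(j+1)B/N)$ form a partition of $[0,1)$. Suppose that the node nearest to $y=kN/n$ is $jB+y_0$ with $y_0\in F_j$. We have $y+2py/N=k\in\Z$, and every $\theta\in\Delta_j$ satisfies $|2py/N-p\theta|\le2HB/N\le\eta/L$. Hence $p\theta\in E_j$ modulo one. Consequently, $N+2p$ is free as soon as for each $j$ with $F_j\ne\emptyset$ there is some $\theta\in\Delta_j$ with $p\theta\notin E_j$.

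We now condition on the unordered collection of the sets $F_j$ and assume that it is regular. List its $K\le2L^3$ nonempty members in random order, and denote the associated subsets of the circle by $E^{(1)},\ldots,E^{(K)}$. Because the $F_j$ are independent and identically distributed, the indices of these members are a uniform sample without replacement. Up to an event of probability $K^2B/N=o(1)$, they can therefore be realized as the indices of the cells which contain independent uniform variables $\theta_1,\ldots,\theta_K$ on $[0,1)$. So it suffices to show that
\[
W:=\sum_{p\in\mathcal P}\prod_{i=1}^K1\{p\theta_i\notin E^{(i)}\}
\]
is positive with probability $1-o(1)$, uniformly over regular configurations.

By \eqref{Q} and the prime number theorem, $\E W=Q\,\#\mathcal P\to\infty$. Each $E=E^{(i)}$ is a union of at most $2L^3$ arcs, so the Fourier coefficients of its indicator satisfy $|\hat E(h)|\le L^3/|h|$. For different primes $p,p'\in\mathcal P$, the integer solutions of $h_1p+h_2p'=0$ are $(hp',-hp)$, $h\in\Z$. This gives
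\[
\PP(p\theta_i\notin E,\ p'\theta_i\notin E)=(1-|E|)^2+\sum_{h\ne0}\hat E(hp')\hat E(-hp)\le(1-|E|)^2\big(1+CL^6/H^2\big).
\]
Multiplying over $i$, we obtain $\E W^2\le\E W+(1+o(1))(\E W)^2$. Chebyshev's inequality completes the proof.
\end{proof}

\noindent
\textbf{Proof of part a):} Fix $0<\epsilon<1$ and let $v_n:=\log(n/2)-\log\log n-\log(1+\epsilon)$. Under $\PG$ the ordinates $J_n(k/n)$, $1\le k<n/2$, are independent standard exponential variables. For large $n$ we thus have
\[
\PG(M_n\le v_n+o(1))\le\exp\big(-\lfloor(n-1)/2\rfloor e^{-v_n-o(1)}\big)\le n^{-1-\epsilon/2}.
\]
We sum over $n\in[N,2N]$ and apply Lemma \ref{inv} with one set $B_r$ for each base. This gives
\[
\PP(M_n\le v_n\text{ for some }n\in[N,2N])\le2N^{-\epsilon/2}+N^{-\kappa},
\]
which is summable along $N=2^m$. Hence the lower limit in part a) is almost surely at least $-\log(1+\epsilon)$.

Conversely, Proposition \ref{gaps} and Lemma \ref{inv} show that, for $N=N_i$ and large $i$,
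\[
\PP\Big(\min_{N\le n\le2N}\sqrt{M_n}\le\sqrt u+C/\log N\Big)\ge\epsilon/5 .
\]
By Lemma \ref{bc} there are almost surely infinitely many $i$ for which some $n\in[N_i,2N_i]$ satisfies
\[
M_n\le\log(N_i/2)-\log\log N_i-\log(1-\epsilon)+o(1).
\]
As $\log n-\log\log n$ is increasing, the lower limit is at most $-\log(1-\epsilon)$. Letting $\epsilon\to0$ along a sequence proves part a).

\medskip\noindent
\textbf{Proof of part b):} Write $b_N:=\log N+\frac12\log\log N-\log\log\log N$, and let $D$ be a large absolute constant.

For the lower bound let $N=2^m$ and $u:=b_N-D$. Choose $O(m^4)$ times $n_l\in[N,2N]$ with spacing $\lfloor N/m^4\rfloor$, starting at $N$. By Lemma \ref{gauss} (iii), outside an event of $\PG$-probability $O(m^4N^{-2})$, we have $\|S_n-S_{n_l}\|_\infty\le C\sqrt N\,m^{-3/2}$ for all $l$ and $n_l\le n\le n_{l+1}$. In this case $M_n^*\le u+1$ implies $M_{n_l}^*\le u+2$.

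We apply Lemma \ref{decouple} with $\mathcal M=\{m\}$ to the pairs $(n_l,x)$, where $l$ is fixed and $x$ runs through the multiples of $2^{-m}/\sqrt m$ in $[\frac18,\frac38]$. If $D$ is large enough, this yields
\[
\PG(M^*_{n_l}\le u+2)\le\exp(-ce^D\log\log N)+N^{-1/20}\le2m^{-6}.
\]
Summing over $l$ and using Lemma \ref{inv}, we obtain $\PP(\min_{N\le n\le2N}M_n^*\le u)=O(m^{-2})$. Hence, almost surely, $M_n^*\ge b_n-D-1$ for all large $n$.

For the upper bound let $N=N_i$ and $u:=b_N+D$. Then $h(N,u)\le2e^{-D}\log\log N$ for large $i$. If $D$ is large enough, Lemma \ref{gauss} (i) gives
\[
\PG(M_N^*\le u)\ge(\log N)^{-1/4}\ge i^{-1/2}.
\]
By Lemma \ref{inv} we get $\sum_i\PP(M^*_{N_i}\le b_{N_i}+D+1)=\infty$. Lemma \ref{bc} now shows that almost surely $M^*_{N_i}\le b_{N_i}+D+2$ infinitely often. \hfill$\Box$

\end{document}
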